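\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[left=3cm,top=2cm,bottom=3.5cm,right=2.5cm,nohead]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sine}{\operatorname{Sine}_{\beta}}

\title{The exact rate in the rigidity of the $\Sine$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of points of the $\Sine$ process in a bounded Borel set $B$ is known to be a function of the points outside $B$. We determine how well it can be recovered from the outside points lying in $(-L,L)$. For every $\beta>0$ and every $B$ of positive measure, the smallest probability of error is asymptotic to a constant times $L^{-\beta/8}(\log L)^{-1/2}$. We identify the constant and give an asymptotically optimal estimator. We also obtain exact asymptotics for the conditional variance, and for the total variation distance on $(-L,L)$ between the process and its reduced Palm measure.
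\end{abstract}

\section{Introduction}

We view a simple point process $X$ on $\R$ both as a random locally finite set and as a counting measure. For a Borel set $A$, let $\Sigma_A$ be the $\sigma$-algebra generated by the restriction of $X$ to $A$. If $X$ is a Poisson process, $\Sigma_{\R\setminus B}$ says nothing about the number $X(B)$ of points in $B$. The opposite behaviour was studied by Holroyd and Soo \cite{HS13}, and was given its name by Ghosh and Peres \cite{G15,GP17}.

\begin{definition}
The process $X$ is \emph{rigid} if, for each bounded Borel set $B$, the variable $X(B)$ coincides almost surely with a $\Sigma_{\R\setminus B}$-measurable variable.
\end{definition}

Ghosh \cite{G15} proved this property for the determinantal sine process, and Bufetov \cite{B16} for the Airy and Bessel processes. The sine process is the case $\beta=2$ of the following family. The Circular Beta Ensemble ($C\beta E$) consists of $n$ angles $\theta_j\in(-\pi,\pi]$ with density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$. Killip and Stoiciu \cite{KS09} showed that the points $n\theta_j/2\pi$ converge to a stationary process of intensity one, the $\Sine$ process. Valk\'o and Vir\'ag \cite{VV09} obtained it from the Gaussian ensembles. From now on, $X$ denotes this process and $\PP$ its law.

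The rigidity of $X$ for all $\beta>0$ is a theorem of Chhaibi and Najnudel \cite{CN18}, who used linear statistics of small variance. It was found independently by Dereudre, Hardy, Lebl\'e and Ma\"ida \cite{DHLM21}, who derived it from the DLR equations. More recently, Assiotis \cite{A26} proved uniqueness for stationary finite-energy solutions of these equations, and Assiotis and Suzuki \cite{AS26} proved that $X$ is tail trivial. These results do not say how far from $B$ one has to look in order to know $X(B)$. To measure this, put
$$N=X(B),\qquad \G_L=\Sigma_{(-L,L)\setminus B},$$
$$\mathsf e_L(B)=\inf_{\hat N}\PP(\hat N\neq N),\qquad \mathsf v_L(B)=\E\big[\operatorname{Var}(N\mid\G_L)\big],$$
where the infimum runs over all $\G_L$-measurable variables $\hat N$. Rigidity is equivalent to the convergence of $\mathsf e_L(B)$ to zero for all $B$.

The variance method gives upper bounds of order $1/\log L$. Much finer information on linear statistics is now available: the central limit theorems of Lebl\'e \cite{Le21}, Lambert \cite{La21} and Gorbunov \cite{Go25}, the local law and Laplace transform estimates of Bourgade, Sodin and Zeitouni \cite{BSZ26}, and the Fisher--Hartwig asymptotics of Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN26}. Estimates of this kind can bound the error of a given estimator. A lower bound on $\mathsf e_L(B)$ must account for all functions of the observed points, and we know of no earlier quantitative one, even for $\beta=2$. In this paper we find the exact asymptotics.

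We need some notation to describe the constant. Let $\Pi_n=\prod_j|1-e^{i\theta_j}|$. For $q>0$, the Morris integral (see \cite{KeS00}) gives the positive and finite limit
$$\kappa(q)=\lim_{n\to\infty}n^{-q^2/2\beta}\,\E[\Pi_n^q]=\lim_{n\to\infty}n^{-q^2/2\beta}\prod_{j=0}^{n-1}\frac{\Gamma(1+j\beta/2)\,\Gamma(1+q+j\beta/2)}{\Gamma(1+q/2+j\beta/2)^2}.$$
When the $C\beta E$ is biased by $\Pi_n^q$, the points $n\theta_j/2\pi$ converge in law to a Hua--Pickrell process (Li and Valk\'o \cite{LV22}). We denote its law by $\PP^{(q)}$. The reduced Palm measure of $X$ at the origin is $\PP^{(\beta)}$ (see \cite{VV22} and \cite[Proposition 9]{QV25}). Finally, with $V(x_1,\dots,x_k)=\prod_{i<j}|x_i-x_j|$, set
$$\omega_r(x)=\prod_{u\in X\setminus B,\ |u|<r}\Big|1-\frac xu\Big|^\beta,\qquad Z_{k,r}=\frac1{k!}\int_{B^k}V(x)^\beta\prod_{i=1}^k\omega_r(x_i)\,dx,$$
$$D_r=\frac{Z_{N+1,r}}{Z_{N,r}}\prod_{y\in X\cap B}|y|^{-\beta}.$$
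Here $Z_{0,r}=1$, and the index $r=\infty$ denotes the limit as $r\to\infty$.

\begin{theorem}\label{main}
Let $\beta>0$, and let $B$ be a bounded Borel set of positive Lebesgue measure. Put
$$c_\beta=\frac{4\,(4\pi)^{-\beta/8}}{\sqrt{2\pi\beta}}\,\frac{\kappa(\beta/2)}{\sqrt{\kappa(\beta)}},\qquad A_\beta(B)=\E^{(\beta/2)}\big[\sqrt{D_\infty}\big].$$
Then $0<A_\beta(B)<\infty$, and as $L\to\infty$,
$$\mathsf e_L(B)\sim c_\beta A_\beta(B)\,\frac{L^{-\beta/8}}{\sqrt{\log L}},\qquad \mathsf v_L(B)\sim\frac\pi4\,\mathsf e_L(B).$$
Moreover, if $d_L=\sup\{|\PP(A)-\PP^{(\beta)}(A)|: A\in\Sigma_{(-L,L)}\}$, then
$$1-d_L\sim c_\beta\,\frac{L^{-\beta/8}}{\sqrt{\log L}}.$$
\end{theorem}

The first assertion contains the rigidity theorem, since a set of measure zero is almost surely empty. The last one quantifies the singularity of Palm measures, whose link with rigidity is studied in \cite{OS16,G16}. The set $B$ is fixed, and we claim no uniformity when it grows with $L$.

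The strategy is to compute the likelihood ratio, given $\G_L$, between $N=k+1$ and $N=k$. Its main factor is the exponential of a linear statistic built from the Green function of the plane slit along $\{|x|\geq L\}$. As $L$ grows, this statistic has almost Gaussian increments, even conditionally on the exact positions of the points already seen. The problem then reduces to distinguishing two Gaussian laws of variance $\beta\log L$ whose means differ by $\beta\log L$, which explains the rate.

We obtain the Gaussian increments from a loop equation, following Johansson \cite{J98} (see also \cite{La21,Le21}), with a vector field that vanishes on the observed window. The a priori bounds come from the Pr\"ufer phases of \cite{KS09}, used for point counts as in \cite{NV21}. A related Gaussian law for an integer-valued count appears for multi-cut ensembles \cite{Sh13}.

We write $A\ll A'$ or $A=O(A')$ if $|A|\leq CA'$. The positive constants $C,c$ may change from line to line. They may depend on $\beta$, $B$ and the exponents $p,q$, but not on $n$, on the radii $\ell,r,L$, or on the other variables. All radii are assumed larger than a suitable constant.

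\section{Proof of the main theorem}

We fix $R\geq1$ with $B\subset[-R,R]$, and we put $\eta=\min(1,\beta)/100$. Let $X_n$ be the set of points $x_j=n\theta_j/2\pi$ on the circle $\R/n\Z$, which we represent by $(-n/2,n/2]$. For both $X$ and $X_n$, we denote by $\mu$ the counting measure minus Lebesgue measure, and by $h$ the right-continuous function with $h(0)=0$ and $dh=\mu$. For $X_n$, this function is $n$-periodic. We begin with a rough bound on $h$.

\begin{lemma}\label{apriori}
For $X$ and for $X_n$, for all real $x$ and all $\lambda\geq1$,
$$\E[e^{\lambda|h(x)|}]\leq\exp\big(C\lambda^3\log(2+|x|)\big).$$
\end{lemma}

\begin{proof}
By symmetry and Fatou's lemma, it suffices to treat $X_n$ and $x>0$. Put $\theta=2\pi x/n$. We use the following description from \cite[Section 2]{KS09}. Let $\gamma_k$, $k\geq0$, be independent and rotationally invariant in the unit disc, with $\PP(|\gamma_k|^2>u)=(1-u)^{\beta(k+1)/2}$. Define
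$$\psi_0=\theta,\qquad\psi_{k+1}=\psi_k+\Upsilon_k+\theta,\qquad\Upsilon_k=2\Im\log\frac{1-\gamma_k}{1-\gamma_ke^{i\psi_k}}.$$
Then $\psi_{n-1}$ is a continuous increasing function of $\theta$ vanishing at $0$. The $C\beta E$ angles are distributed as the solutions of $\psi_{n-1}(\theta)\in\xi+2\pi\Z$, where $\xi$ is an independent uniform angle. So we may assume that $|h(x)-(\psi_{n-1}-n\theta)/2\pi|\leq1$.

Given the past, $\Upsilon_k$ is centered and $|\Upsilon_k|\leq2\pi|\gamma_k|$. It is therefore sub-Gaussian: the conditional expectation of $e^{s\Upsilon_k}$ is at most $e^{Cs^2/(k+1)}$ for all real $s$. We use this for $k\geq k_0:=\min(n-1,\lfloor e^{-2\lambda}/\theta\rfloor)$, noting that
$$\sum_{k=k_0}^{n-2}\frac1{k+1}\leq1+2\lambda+\log(1+2\pi x).$$
It remains to show that $\E\exp(\lambda|\psi_{k_0}-(k_0+1)\theta|/2\pi)\ll e^\lambda$. This is trivial if $k_0=0$, so assume $k_0\geq1$. Then $(k_0+1)\theta\leq2e^{-2\lambda}$.

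The map $\psi_k\mapsto\psi_k+\Upsilon_k$ is increasing and fixes $2\pi\Z$, since it lifts a M\"obius map of the circle. Hence, at the first time when $\psi_k\geq2\pi m$, we have $\psi_k\leq2\pi m+\theta$, and the sequence never returns below $2\pi m$. If this time is at most $k_0$, the nonnegative variable $\psi_{k_0}-2\pi m$ has conditional mean at most $(k_0+1)\theta$. Markov's inequality and induction give $\PP(\psi_{k_0}\geq2\pi m)\leq e^{-2\lambda m}$ for all $m\geq0$, which proves the claim.
\end{proof}

Call a variable \emph{moderate} at scale $\ell$ if its $L^p$ norm is at most $\exp(C_p\log^4\ell)$ for every finite $p$. Since $\mu(f)=-\int h\,df$, the lemma and Jensen's inequality show that
\begin{equation}\label{moderate}
e^{|\mu(f)|}\ \text{is moderate if $f$ has total variation $O(\log\ell)$ and vanishes for $|x|>2\ell^2$.}
\end{equation}
Next, $h(x)+x$ is nondecreasing, so a union bound over the integers gives
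\begin{equation}\label{tail}
\PP(S_\ell>u)\ll e^{-u\ell^\eta/2}\quad(u\geq1/4),\qquad\text{where}\quad S_\ell=\sup_x\frac{|h(x)|}{(\ell+|x|)^\eta}.
\end{equation}
By H\"older's inequality, the product of a moderate variable with $(1+S_\ell^2)\one_{S_\ell>1/4}$ has $L^p$ norm $O(e^{-\ell^c})$. This is how all exceptional events will be discarded.

Our second tool is a loop equation which leaves part of the configuration untouched.

\begin{lemma}\label{loop}
Let $\ell\leq\sqrt n$. Let $H=f+iv$ be a smooth function on $\R/n\Z$ which is the boundary value of a bounded holomorphic function of $\zeta=e^{2i\pi x/n}$ in the unit disc. Assume that $v$ vanishes on an interval $J$, and that
\begin{equation}\label{der}
|v|\ll1,\qquad|H^{(j)}(x)|\ll\ell^{j/10}(\ell+|x|)^{-j}\quad(j=1,2,3).
\end{equation}
Put $\sigma^2=-\frac1{\pi\beta}\int v\,df$, which is nonnegative by Parseval's formula. Then, for $z\in\mathbb C$ and every integrable $\Sigma_J$-measurable function $F$ of $X_n$,
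$$\E\big[Fe^{-z\mu(f)}\big(\mu(f)+z\sigma^2+\mathcal R_z\big)\big]=0,\qquad\text{with}\quad|\mathcal R_z|\ll(1+|z|)\,\ell^{-1/2}(1+S_\ell^2).$$
\end{lemma}

\begin{proof}
Move all the points by the flow of $v$. This does not change $F$. Changing variables in $\E[Fe^{-z\mu(f)}]$ and differentiating at time zero, we get
$$\E\Big[Fe^{-z\mu(f)}\Big(-z\sum_j(vf')(x_j)+\Big(1-\frac\beta2\Big)\sum_jv'(x_j)+\frac\beta2\sum_{j,k}K(x_j,x_k)\Big)\Big]=0,$$
where $K(x,y)=(v(x)-v(y))\frac\pi n\cot\frac{\pi(x-y)}n$ and $K(x,x)=v'(x)$. As $v$ is conjugate to $f$, we have $\int K(x,y)\,dy=\pi\big(f(x)-\frac1n\int f\big)$. This gives the identity, with
$$\pi\beta\,\mathcal R_z=-z\mu(vf')+\Big(1-\frac\beta2\Big)\mu(v')+\frac\beta2\iint\partial_x\partial_yK(x,y)\,h(x)h(y)\,dx\,dy.$$
Write $\langle x\rangle=\ell+|x|$. After an integration by parts, (\ref{der}) bounds the first two terms by $C(1+|z|)\ell^{-4/5+\eta}S_\ell$. For the third, we claim that
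$$|\partial_x\partial_yK(x,y)|\ll\ell^{3/10}\langle x\rangle^{-2}\langle y\rangle^{-1}\qquad(|y|\leq|x|\leq n/2).$$
If the distance between $x$ and $y$ on the circle exceeds $\langle x\rangle/2$, this follows by direct differentiation. Otherwise, choose representatives with $|x-y|\leq n/2$, and write $K$ as the product of $\int_0^1v'(y+s(x-y))\,ds$ and $\frac{\pi(x-y)}n\cot\frac{\pi(x-y)}n$. The derivatives of order $j\leq2$ of these factors are $O(\ell^{3/10}\langle x\rangle^{-1-j})$ and $O(n^{-j})$, which proves the claim. The double integral is thus $O(\ell^{-7/10+2\eta}S_\ell^2)$.
\end{proof}

We now introduce the linear statistics which govern the problem. Let
$$g(y)=\one_{|y|\leq1}\log\frac{1+\sqrt{1-y^2}}{|y|},\qquad\tau(x)=\frac n\pi\tan\frac{\pi x}n,\qquad T_r=\frac1\beta\log(4\pi r).$$
For the process $X$, put $Y_r=\mu(g(\cdot/r))$ and $\F_r=\Sigma_{(-r,r)}$. For $X_n$ and $r\leq\sqrt n$, put $Y_r=\mu(g(\tau/r))$ and $\F_r=\Sigma_{\{|\tau|<r\}}$. For $X_n$ we also use a final index $*$, with $Y_*=-\log\Pi_n$ and $T_*=\beta^{-1}\log n$. Given two indices $\ell$ and $L$, write $\Delta Y=Y_L-Y_\ell$, $\Delta T=T_L-T_\ell$, and
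$$W_{\ell,L}(q,t)=\exp\Big(-q\Delta Y-\frac{q^2}2\Delta T-it(\Delta Y+q\Delta T)\Big).$$
The next proposition says that, given $\F_\ell$, the increment $\Delta Y$ is close to a centered Gaussian variable of variance $\Delta T$, even after an exponential tilt.

\begin{proposition}\label{gauss}
Fix $q>0$. Let $\ell\leq\sqrt n$, and let $L\in[\ell,\sqrt n]$ or $L=*$. For all real $t$ and all $\F_\ell$-measurable functions $F\in L^4$ of $X_n$,
\begin{equation}\label{incr}
\Big|\E[FW_{\ell,L}(q,t)]-e^{-t^2\Delta T/2}\,\E[F]\Big|\ll(1+t^2)\big(\ell^{-c}\,\E|F|+e^{-\ell^c}\|F\|_4\big).
\end{equation}
\end{proposition}

\begin{proof}
In the first three steps we prove (\ref{incr}), with $\|F\|_2$ in place of $\|F\|_4$, in two cases: when $L\leq\ell^2$, and when $L=*$ and $\ell=\sqrt n$.

\emph{Step 1: the variance.} On the upper half-plane, with principal branches, let
$$\Theta(y)=\log\big(1+\sqrt{1-y^2}\big),\qquad\Phi(y)=\Theta(y)-\log(-iy).$$
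Then $y\Phi'(y)=-(1-y^2)^{-1/2}$, and $\Phi$ is an analytic function of $1/y$ for $|y|>1$. On the real line, $\Re\Phi=g$, while $\Im\Phi(y)$ equals $\frac\pi2\operatorname{sgn}y$ for $|y|\leq1$ and $\arcsin(1/y)$ for $|y|\geq1$. Note that $\tau=\frac{in}\pi\frac{1-\zeta}{1+\zeta}$ maps the disc onto the upper half-plane. In the two cases respectively, define
\begin{align*}
H_0&=\Phi(\tau/L)-\Phi(\tau/\ell)=\Theta(\tau/L)-\Theta(\tau/\ell)+\text{real constant},\\
H_0&=-\log(1-\zeta)-\Phi(\tau/\ell)=\log(1-i\pi\tau/n)-\Theta(\tau/\ell)+\text{real constant}.
\end{align*}
The function $H_0=f_0+iv_0$ is continuous on the circle, with total variation $O(\log\ell)$. Moreover $\Delta Y=\mu(f_0)$.

Let $\vartheta$ be uniform on $(-\pi/2,\pi/2)$. Let $\nu_r$ be the law of $\tau^{-1}(r/\sin\vartheta)$, and let $\nu_*=dx/n$. The formula for $\Im\Phi$ gives $dv_0=\pi(\nu_\ell-\nu_L)$, so that
$$-\frac1\pi\int v_0\,df_0=\int f_0\,d\nu_\ell-\int f_0\,d\nu_L.$$
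We use the classical identity $\E\log|2u-2\sin\vartheta|=g(1/u)$ for real $u$, both sides being zero when $|u|\leq1$. In the first case, $f_0$ vanishes on the support of $\nu_L$. With an independent copy $\vartheta'$ of $\vartheta$, averaging first over $\vartheta'$ and then, instead, first over $\vartheta$, we find
$$\int f_0\,d\nu_\ell=\E\log\big|2(L/\ell)\sin\vartheta-2\sin\vartheta'\big|=\log(L/\ell).$$
In the second case, $\int f_0\,d\nu_*=O(\ell/n)$. On the support of $\nu_\ell$ we have $f_0=\log\frac n{2\pi|\tau|}+\frac12\log(1+\pi^2\tau^2/n^2)$, whence $\int f_0\,d\nu_\ell=\log\frac n{4\pi\ell}+O(\ell/n)$. In both cases,
\begin{equation}\label{var}
-\frac1{\pi\beta}\int v_0\,df_0=\Delta T+O(1/\ell).
\end{equation}

\emph{Step 2: smoothing.} Let $\delta=\ell^{-1/10}$, and fix a smooth probability density $w$ with compact support in $(0,1)$. Put $\tilde\Phi(y)=\int w(s)\Phi(ye^{-\delta s})\,ds$, and define $\tilde\Theta$ in the same way. Then $\tilde\Theta$ is real on $[-1,1]$, and $\tilde\Phi-\Phi$ has total variation $O(\sqrt\delta)$ by the formula for $\Phi'$. We also have
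$$|\tilde\Theta^{(j)}(y)|\ll\delta^{-j}(1+|y|)^{-j}\qquad(j=1,2,3).$$
Indeed, for $1/2\leq|y|\leq2$ the derivatives can be moved onto $w$, and elsewhere $\Theta$ can be differentiated directly.

In the first case, let $H$ be obtained from $H_0$ by replacing $\Phi$ with $\tilde\Phi$. In the second case we do the same, and add a term $H_1$ to cancel $\Im\log(1-i\pi\tau/n)=-\pi x/n$ near the origin. We take for $H_1$ the holomorphic function of $\zeta$ with mean zero and imaginary part $\frac{\pi x}nw_1(x/\ell)$, where $w_1$ is smooth, even, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Since $n=\ell^2$,
$$|H_1^{(j)}(x)|\ll\ell^{-1}(\ell+|x|)^{-j}\qquad(0\leq j\leq3).$$
To see this, write $\Re H_1$ as the integral of $\Im H_1$ against the cotangent kernel. Put the derivatives on the kernel if $|x|\geq4\ell$. Otherwise put them on $\Im H_1$, and use the oddness of the kernel and the mean value theorem.

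In both cases, $H=f+iv$ satisfies $v=0$ on $\{|\tau|<\ell\}$, as well as (\ref{der}). For $|x|\leq n/4$, (\ref{der}) follows from the expression in terms of $\tilde\Theta$, since $|x|\leq|\tau|\ll|x|$ and $\tau^{(j)}\ll n^{1-j}$ there. For $n/4\leq|x|\leq n/2$, it follows from the analyticity of $\tilde\Phi$ in $1/y$. Finally, $H-H_0$ has total variation $O(\ell^{-1/20})$, its real part vanishes for $|x|>2\ell^2$, and its imaginary part vanishes at $0$. Together with (\ref{var}), this gives
\begin{equation}\label{close}
|\mu(f)-\Delta Y|\ll\ell^{-1/20+2\eta}S_\ell,\qquad|\sigma^2-\Delta T|\ll\ell^{-1/20}\log\ell.
\end{equation}

\emph{Step 3: a differential inequality.} By linearity we may assume $F\geq0$. Put $u(z)=e^{-z^2\sigma^2/2}\,\E[Fe^{-z\mu(f)}]$. Lemma \ref{loop} gives $u'(z)=e^{-z^2\sigma^2/2}\,\E[Fe^{-z\mu(f)}\mathcal R_z]$. We split this expectation according to whether $S_\ell\leq1$, and use (\ref{moderate}) and (\ref{tail}). For $0\leq s\leq q$ and real $y$, we obtain
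$$|u'(s+iy)|\ll(1+|y|)\,e^{y^2\sigma^2/2}\big(\ell^{-1/2}u(s)+e^{-\ell^c}\|F\|_2\big).$$
Gr\"onwall's lemma on $[0,q]$, followed by integration from $q$ to $q+it$, yields
$$e^{-t^2\sigma^2/2}\,\big|u(q+it)-\E[F]\big|\ll(1+t^2)\big(\ell^{-1/2}\,\E[F]+e^{-\ell^c}\|F\|_2\big).$$
This is the required estimate with $(\mu(f),\sigma^2)$ in place of $(\Delta Y,\Delta T)$. By (\ref{close}), passing from one pair to the other multiplies $W_{\ell,L}$ by $1+O((1+|t|)\ell^{-c})$ when $S_\ell\leq1$, and changes $e^{-t^2\Delta T/2}$ by $O(t^2\ell^{-c})$. The event $S_\ell>1$ is discarded as before.

\emph{Step 4: iteration.} In general, go from $\ell_0=\ell$ to $L$ by the steps $\ell_{j+1}=\min(\ell_j^2,L)$. If $L=*$, go in this way to $\sqrt n$, and make one last step to $*$. The variables $F_j=FW_{\ell,\ell_j}(q,t)$ satisfy $F_{j+1}=F_jW_{\ell_j,\ell_{j+1}}(q,t)$. Before the last step, $F_j$ is $\F_{\ell_j}$-measurable, and $\|F_j\|_2\leq\|F\|_4\exp(C\log^4\ell_j)$ by (\ref{moderate}). The one-step estimate for $|F_j|$ and $t=0$ gives
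$$\E|F_{j+1}|\leq(1+C\ell_j^{-c})\,\E|F_j|+Ce^{-\ell_j^c}\|F\|_4,$$
so that $\E|F_j|\ll\E|F|+e^{-\ell^c}\|F\|_4$ for all $j$. Now apply the one-step estimate to each $F_j$. The Gaussian factors are at most $1$, so the errors add up, and their sum is bounded as in (\ref{incr}).
\end{proof}

Letting $n$ go to infinity, we find an approximate density for $\PP^{(q)}$ on a finite window. Define
$$M_r(q)=\kappa(q)^{-1}\exp\big(-qY_r-q^2T_r/2\big).$$
This variable is moderate at scale $r$. Indeed, truncating $g(y/r)$ at the level $g(1/r)$ decreases the sum over the points and changes the integral by $O(1)$, and (\ref{moderate}) applies to the truncated function.

\begin{proposition}\label{density}
The estimate (\ref{incr}) holds for $X$ whenever $\ell\leq L<\infty$. Moreover, for fixed $q>0$ and every $\F_r$-measurable $\phi\geq0$ with $M_r(q)\phi\in L^4$,
\begin{equation}\label{dens}
\E^{(q)}[\phi]=\big(1+O(r^{-c})\big)\,\E[M_r(q)\phi]+O\big(e^{-r^c}\|M_r(q)\phi\|_4\big).
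\end{equation}
\end{proposition}

\begin{proof}
Since $\tau(x)\to x$ locally uniformly, $\tau(X_n)$ has the same limit as $X_n$, with or without the bias $\Pi_n^q$. First let $F$ and $\phi$ be bounded continuous functions of finitely many linear statistics, whose test functions are continuous and compactly supported in the relevant open window. We evaluate them at $\tau(X_n)$. The variables $W_{\ell,L}$ and $M_r(q)$ converge in law jointly with them, and have moments of all orders bounded in $n$. Hence (\ref{incr}) passes to the limit.

For (\ref{dens}), apply (\ref{incr}) with $\ell=r$, $L=*$, $t=0$ and $F=M_r(q)\phi$. Then $FW_{r,*}(q,0)=\phi\,\Pi_n^q\,n^{-q^2/2\beta}/\kappa(q)$, whose expectation tends to $\E^{(q)}[\phi]$.

The estimates extend to bounded measurable functions by density, in $L^4(\PP)$ and in $L^4(\PP^{(q)}+M_r(q)^4\PP)$ respectively. They extend to the general case by truncation.
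\end{proof}

From now on we only consider $X$, and we turn to the set $B$. Let $G_r$ be the event that $X([-R,R])\leq r^\eta$ and that $|\mu(J)|\leq(r+\sup_{x\in J}|x|)^\eta$ for every bounded interval $J$ disjoint from $[-R,R]$. These events increase with $r$, and they depend only on $N$ and on the points outside $B$. The event $G_r$ contains $\{S_r\leq1/4\}$, so $\PP(G_r^c)\ll e^{-r^c}$. Conversely, $S_r\ll1$ on $G_r$.

\begin{lemma}\label{partition}
The partition functions have the following properties.
\begin{enumerate}
\item[(a)] On $G_r$, for $r\leq r'\leq\infty$, $|x|\leq R$ and $k\leq r^\eta+1$, we have $\omega_{r'}(x)=(1+O(r^{\eta-1}))\,\omega_r(x)$ and $Z_{k,r'}=(1+O(r^{-1/2}))Z_{k,r}$. In particular, $D_{r'}=(1+O(r^{-1/2}))D_r$.
\item[(b)] For $k\geq1$, $Z_{k+1,r}Z_{k-1,r}\leq R^\beta(k+1)^{\beta+1}Z_{k,r}^2$.
\item[(c)] The variable $M_r(\beta)D_r$ is moderate at scale $r$.
\end{enumerate}
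\end{lemma}

\begin{proof}
(a) The Lebesgue integral of $\log|1-x/u|$ over $r\leq|u|<r'$ is $O(1/r)$, by symmetry of the domain. On $G_r$, its integral against $\mu$ is $O(r^{\eta-1})$, by integration by parts. The same bounds show that the limit $r'=\infty$ exists, and the other assertions follow.

(b) Let $x=(x_0,\dots,x_k)$ have distinct coordinates in $B$, and let $y\in B^{k-1}$. Lagrange interpolation of the monic polynomial $u\prod_j(u-y_j)$, of degree $k$, gives
$$\sum_{i=0}^k\frac{x_i\prod_j(x_i-y_j)}{\prod_{j\neq i}(x_i-x_j)}=1.$$
One of the terms has modulus at least $1/(k+1)$, and therefore
$$V(x)^\beta V(y)^\beta\leq R^\beta(k+1)^\beta\sum_{i=0}^kV(x\setminus x_i)^\beta\,V(y\cup x_i)^\beta.$$
It remains to integrate all the variables against $\omega_r$.

(c) We have $Z_{k+1,r}\leq(2R)^{\beta k}Z_{k,r}\int_B\omega_r$, and $|1-x/y|\leq3R/|y|$ for $x\in B$ and $|y|\leq2R$. Hence $M_r(\beta)D_r\ll\int_Be^{\beta\mu(f_x)}dx$, where
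$$f_x(y)=-g(y/r)+\one_{|y|\leq2R}\log\frac{3R}{|y|}+\one_{2R<|y|<r}\log\Big|1-\frac xy\Big|.$$
The singularities at $0$ cancel, and $f_x$ has total variation $O(\log r)$. We conclude by (\ref{moderate}).
\end{proof}

Let $m_L$ be the value of $M_L(\beta)$ on the configuration $X\setminus B$, and define the $\G_L$-measurable variables
$$\rho_k=m_L\,(2L)^{-\beta k}\,\frac{Z_{k+1,L}}{Z_{k,L}}.$$
Since $g(y/L)=\log(2L/|y|)+O(L^{-2})$ for $y\in B$, we have on $G_L$
\begin{equation}\label{rho}
M_L(\beta)=\big(1+O(L^{-1})\big)\,m_L\prod_{y\in X\cap B}\Big(\frac{|y|}{2L}\Big)^\beta,\qquad\rho_N=\big(1+O(L^{-1})\big)M_L(\beta)D_L.
\end{equation}
By Lemma \ref{partition}(b) and the choice of $\eta$,
\begin{equation}\label{mono}
\rho_k\leq L^{-\beta/2}\rho_{k-1}\qquad(1\leq k\leq L^\eta).
\end{equation}
The next proposition identifies $\rho_k$ as the likelihood ratio between $N=k+1$ and $N=k$. Its proof uses the canonical DLR equation \cite[Theorem 2.1]{DHLM21}, which does not presuppose rigidity. It states that, given $\Sigma_{\R\setminus B}$ and $N=k$, the points in $B$, in random order, have density $V(x)^\beta\prod_i\omega_\infty(x_i)/(k!\,Z_{k,\infty})$.

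\begin{proposition}\label{ratio}
For $0\leq k\leq L^\eta$ and every $\G_L$-measurable $\phi$ with values in $[0,1]$,
$$\E[\phi\,\one_{N=k+1}]=\big(1+O(L^{-c})\big)\,\E[\phi\,\rho_k\,\one_{N=k}\,\one_{G_L}]+O(e^{-L^c}).$$
\end{proposition}

\begin{proof}
The reduced Palm measure at $x$ is the translate of $\PP^{(\beta)}$ by $x$. Let $M^x$ be the value of $M_{L+R}(\beta)$ on the configuration $X-x$. Since $\phi$ does not depend on the points in $B$, Campbell's formula, (\ref{dens}) and stationarity give
\begin{equation}\label{campbell}
(k+1)\,\E[\phi\,\one_{N=k+1}]=\big(1+O(L^{-c})\big)\int_B\E[\phi\,\one_{N=k}M^x]\,dx+O(e^{-L^c}).
\end{equation}
As $M^x$ is moderate, we may insert $\one_{G_L}$ on the right. For $x\in B$, consider
$$f(y)=g\Big(\frac{y-x}{L+R}\Big)-g\Big(\frac yL\Big)+\one_{|y|<L}\log\Big|1-\frac xy\Big|.$$
On $(-L,L)$, this function equals $\Theta(\frac{y-x}{L+R})-\Theta(\frac yL)+\log(1+R/L)$. Outside this interval it reduces to its first term, which vanishes for $|y|>L+2R$. Since $\Theta'$ has inverse square root singularities at $\pm1$, the total variation of $f$ is $O(L^{-1/2})$. Thus $\mu(f)=O(L^{\eta-1/2})$ on $G_L$. We also have $\int_{-L}^L\log|1-x/y|\,dy=O(1/L)$. On $G_L\cap\{N=k\}$, these bounds and (\ref{rho}) give
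\begin{align*}
M^x&=\big(1+O(L^{-c})\big)\,M_L(\beta)\prod_{y\in X,\ |y|<L}\Big|1-\frac xy\Big|^\beta\\
&=\big(1+O(L^{-c})\big)\,m_L(2L)^{-\beta k}\,\omega_L(x)\prod_{y\in X\cap B}|x-y|^\beta.
\end{align*}
We integrate over $x\in B$, and take the conditional expectation given $\Sigma_{\R\setminus B}$ and $N=k$. By Lemma \ref{partition}(a), we may replace $\omega_\infty$ by $\omega_L$ in the DLR density, at the cost of a factor $1+O(L^{-1/2})$. The result is $(1+O(L^{-c}))(k+1)\rho_k$, which we substitute in (\ref{campbell}).
\end{proof}

Two asymptotic computations remain. The first one produces the constant $A_\beta(B)$.

\begin{proposition}\label{constant}
As $r\to\infty$, the quantity $a_r=\E[M_r(\beta/2)\sqrt{D_r}]$ converges to $A_\beta(B)$, which is positive and finite.
\end{proposition}

\begin{proof}
From the definition of $M_r$,
\begin{equation}\label{half}
M_r(\beta)^{1/2}=(4\pi r)^{-\beta/8}\,\frac{\kappa(\beta/2)}{\sqrt{\kappa(\beta)}}\,M_r(\beta/2).
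\end{equation}
So $M_r(\beta/2)\sqrt{D_r}$ is moderate, by Lemma \ref{partition}(c). By (\ref{dens}), the quantity $b_r=\E^{(\beta/2)}[\sqrt{D_r}]$ is finite and equal to $(1+O(r^{-c}))a_r+O(e^{-r^c})$.

Let $r\leq r'\leq2r$ and $\phi=|\sqrt{D_{r'}}-\sqrt{D_r}|$. The variable $M_{r'}(\beta/2)\phi$ is moderate, because $M_{r'}(\beta/2)/M_r(\beta/2)$ is moderate by (\ref{moderate}). On $G_r$ we have $\phi\ll r^{-1/2}\sqrt{D_{r'}}$. Hence (\ref{dens}) gives
$$\E^{(\beta/2)}[\phi]\ll r^{-1/2}a_{r'}+e^{-r^c}\ll r^{-1/2}(b_{r'}+1).$$
Summing over dyadic scales, we see first that $b_r$ is bounded, and then that $\sqrt{D_r}$ converges in $L^1(\PP^{(\beta/2)})$.

To identify the limit, note that (\ref{dens}) and Lemma \ref{apriori} give $\PP^{(\beta/2)}(|h(k)|>|k|^{\eta/2})\ll e^{-|k|^c}$ for large integers $|k|$. By the Borel--Cantelli lemma, $G_r$ holds for all large $r$, almost surely under $\PP^{(\beta/2)}$. By (\ref{dens}), there is also almost surely no point at $0$. Since $B$ has positive measure, $0<D_r<\infty$, and Lemma \ref{partition}(a) shows that $D_r\to D_\infty\in(0,\infty)$ almost surely.
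\end{proof}

The second computation is a local limit theorem. Put
$$\Psi_1(u)=\min(1,u),\qquad\Psi_2(u)=\frac u{1+u},\qquad\epsilon_L=c_\beta\,\frac{L^{-\beta/8}}{\sqrt{\log L}}.$$

\begin{proposition}\label{llt}
As $L\to\infty$,
$$\E[\Psi_1(\rho_N)\one_{G_L}]\sim A_\beta(B)\,\epsilon_L,\qquad\E[\Psi_2(\rho_N)\one_{G_L}]\sim\frac\pi4A_\beta(B)\,\epsilon_L,\qquad\E[\Psi_1(M_L(\beta))]\sim\epsilon_L.$$
\end{proposition}

\begin{proof}
Let $\Psi$ be $\Psi_1$ or $\Psi_2$, and let $\ell=\exp((\log L)^{1/10})$. Then $\ell^c$ exceeds every power of $\log L$, so $\PP(G_\ell^c)=o(L^{-\beta})$. On $G_\ell$, (\ref{rho}) and Lemma \ref{partition}(a) give $\rho_N=(1+O(\ell^{-1/2}))M_L(\beta)D_\ell$. As $\Psi$ is bounded and $\log\Psi(e^\lambda)$ is Lipschitz in $\lambda$, it suffices to estimate $\E[\Psi(M_L(\beta)D_\ell)]$.

By Fourier inversion,
$$\Psi(u)=\frac1{2\pi}\int_\R u^{1/2+it}\chi(t)\,dt,$$
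where $\chi(t)=1/(1/4+t^2)$ for $\Psi_1$ and $\chi(t)=\pi/\cosh(\pi t)$ for $\Psi_2$. Put $\Lambda=\log(M_\ell(\beta)D_\ell)$ and $s^2=\beta\log(L/\ell)$. Then
$$\big(M_L(\beta)D_\ell\big)^{1/2+it}=e^{-s^2/8}\,e^{(1/2+it)\Lambda}\,W_{\ell,L}(\beta/2,\beta t).$$
The variable $e^\Lambda$ is $\F_\ell$-measurable and moderate at scale $\ell$. By (\ref{half}) and Proposition \ref{constant},
$$I:=\E[e^{\Lambda/2}]\sim(4\pi\ell)^{-\beta/8}\,\frac{\kappa(\beta/2)}{\sqrt{\kappa(\beta)}}\,A_\beta(B).$$
Therefore (\ref{incr}) gives
$$e^{s^2/8}\,\E\big[(M_L(\beta)D_\ell)^{1/2+it}\big]=e^{-t^2s^2/2}\,\E[e^{(1/2+it)\Lambda}]+O\big((1+t^2)\ell^{-c}I\big).$$
We use this for $|t|\leq\log L$. For larger $|t|$, we bound the left-hand side by its value at $t=0$, which is $O(I)$. Since $\chi(t)e^{it\Lambda}=\chi(0)+O(|t|(1+|\Lambda|))$, we obtain
$$e^{s^2/8}\,\E[\Psi(M_L(\beta)D_\ell)]=\frac{\chi(0)\,I}{s\sqrt{2\pi}}+O\Big(\frac I{\log L}+\frac{\E[|\Lambda|e^{\Lambda/2}]}{s^2}\Big).$$
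For $u>0$, we have $|\Lambda|e^{\Lambda/2}\leq ue^{\Lambda/2}+Ce^{-u/4}(1+e^\Lambda)$. Taking for $u$ a large multiple of $\log^4\ell$, we get $\E[|\Lambda|e^{\Lambda/2}]\ll I\log^4\ell=o(Is)$. The error term is thus $o(I/s)$. The first two assertions follow, because $s^2\sim\beta\log L$, $e^{-s^2/8}=(L/\ell)^{-\beta/8}$, and $\chi(0)$ equals $4$ or $\pi$.

The third assertion is proved in the same way with $D_\ell$ replaced by $1$, using that $\E[M_\ell(\beta/2)]\to1$ by (\ref{dens}).
\end{proof}

We can now put these estimates together.

\medskip
\noindent{\it Proof of the main theorem.} Proposition \ref{constant} shows that $0<A_\beta(B)<\infty$. Below, the terms $o(1)$ and $O(e^{-L^c})$ are uniform in the estimator.

\emph{The probability of error.} We may restrict to estimators $\hat N$ with nonnegative integer values. For such an estimator,
$$\PP(\hat N\neq N)=\PP(\hat N>N)+\sum_{k\geq0}\PP(N=k+1,\ \hat N\leq k).$$
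The terms with $k>L^\eta$ contribute $O(e^{-L^c})$. Applying Proposition \ref{ratio} to the others, we get
$$\PP(\hat N\neq N)=(1+o(1))\,\E\big[(\one_{\hat N>N}+\rho_N\one_{\hat N\leq N})\one_{G_L}\big]+O(e^{-L^c}).$$
The expectation on the right is at least $\E[\Psi_1(\rho_N)\one_{G_L}]$. Equality holds for
$$\hat N=\#\{0\leq k\leq L^\eta:\rho_k>1\},$$
since by (\ref{mono}), on $G_L$, this estimator exceeds $N$ exactly when $\rho_N>1$. Proposition \ref{llt} now gives $\mathsf e_L(B)\sim A_\beta(B)\epsilon_L$, and shows that this estimator is asymptotically optimal.

\emph{The conditional variance.} The quantity $\mathsf v_L(B)$ is the minimum of $\E[(\hat N-N)^2]$ over real $\G_L$-measurable variables $\hat N$. Given $\hat N$, let $u_k=\min(1,(\hat N-k)_+)$. Then $(\hat N-N)^2\geq u_N^2+(1-u_{N-1})^2\one_{N\geq1}$. Proposition \ref{ratio} gives
$$\E[(\hat N-N)^2]\geq(1+o(1))\,\E\big[(u_N^2+\rho_N(1-u_N)^2)\one_{G_L}\big]+O(e^{-L^c}).$$
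Since $u^2+\rho(1-u)^2\geq\Psi_2(\rho)$ for all real $u$, Proposition \ref{llt} yields the required lower bound.

For the upper bound, take $\hat N=\sum_{0\leq k\leq L^\eta}\Psi_2(\rho_k)$, and put
$$U_k^+=\sum_{k\leq j\leq L^\eta}\frac{\rho_j}{1+\rho_j},\qquad U_k^-=\sum_{0\leq j\leq k}\frac1{1+\rho_j}.$$
If $N\leq L^\eta$, then $\hat N-N=U_N^+-U_{N-1}^-$, whose square is at most $(U_N^+)^2+(U_{N-1}^-)^2$. We discard $G_L^c$ by the Cauchy--Schwarz inequality, and apply Proposition \ref{ratio} to $\phi=(U_k^-)^2/(L^\eta+1)^2$. This gives
$$\E[(\hat N-N)^2]\leq(1+o(1))\,\E[Q\,\one_{G_L}]+O(e^{-L^c}),\qquad Q=(U_N^+)^2+\rho_N(U_N^-)^2.$$
On $G_L$, (\ref{mono}) implies
$$U_N^+=\frac{\rho_N}{1+\rho_N}+O(L^{-\beta/2}\rho_N),\qquad U_N^-=\frac1{1+\rho_N}+O(L^{-\beta/2}/\rho_N),$$
and we also have $U_N^\pm\ll L^\eta$. If $L^{-\beta/4}\leq\rho_N\leq L^{\beta/4}$, it follows that $Q=(1+O(L^{-\beta/4}))\Psi_2(\rho_N)$. Otherwise, $Q\ll L^{2\eta}\min(1,\rho_N)\leq L^{2\eta-\beta/8}\sqrt{\rho_N}$. By (\ref{rho}), (\ref{half}) and Proposition \ref{constant}, $\E[\sqrt{\rho_N}\,\one_{G_L}]\ll L^{-\beta/8}$. So the second case contributes $O(L^{2\eta-\beta/4})=o(\epsilon_L)$, and $\mathsf v_L(B)\sim\frac\pi4A_\beta(B)\epsilon_L$.

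\emph{The Palm measure.} The quantity $1-d_L$ is the infimum of $\PP(A)+\PP^{(\beta)}(A^c)$ over $A\in\F_L$. By (\ref{dens}), this sum equals $(1+o(1))\,\E[\one_A+M_L(\beta)\one_{A^c}]+O(e^{-L^c})$, uniformly in $A$. The minimum of the last expectation is $\E[\Psi_1(M_L(\beta))]$, which is asymptotic to $\epsilon_L$ by Proposition \ref{llt}. \qed

\end{document}
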